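\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\rm U}}
\newcommand{\Pol}{\Sigma}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Steady GKRS's on $\C^n$]{A direct construction of the Apostolov--Cifarelli steady K\"ahler--Ricci solitons and Calabi--Yau metrics on $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Apostolov and Cifarelli on complete steady gradient K\"ahler--Ricci solitons of Cao type and of Taub-NUT type on $\C^n$. For each soliton we write down a diffeomorphism $\R^{2n}\to\C^n$ which turns the standard symplectic form into the required K\"ahler form. The soliton equation is a formula for the Jacobian of this map. Irreducibility, the isometry groups and the distinctness of the metrics are read from the curvature at the origin. The same formulae show that the Cao type solitons have positive sectional curvature in every dimension.
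\end{abstract}

\maketitle

\section{Introduction}
A K\"ahler manifold $(M,J,g,\omega)$ with Ricci form $\rho$ is a \emph{steady gradient K\"ahler--Ricci soliton} (steady GKRS) if
\begin{equation}\label{GKRS}
\rho=\ii\,\partial\bar\partial f
\end{equation}
for a function $f$ whose hamiltonian vector field is holomorphic. Equivalently, $Ric_g=\nabla^2f$.

The classical complete examples on $\C^n$ are Hamilton's cigar, Cao's $\U(n)$-invariant solitons \cite{Cao}, and the Ricci-flat Taub-NUT metric on $\C^2$ \cite{LeBrun}. Apostolov and Cifarelli \cite{AC} placed the last two in large families, and thereby disproved Cao's conjecture that positive sectional curvature forces $\U(n)$-symmetry. Cifarelli \cite{Cif} has since extended their construction to vector bundles, and Min \cite{Min} has found the asymptotic cones in the Taub-NUT type case.

The proof in \cite{AC}, on which both later works rely, starts from the local normal form \cite{ACG} of a metric with a hamiltonian $2$-form. This gives solitons on torus bundles over products of projective spaces and intervals. They are extended to $\R^{2n}$ through the Abreu--Guillemin boundary conditions. The complex structure is then identified by growth estimates for Killing fields and a classification of non-compact toric manifolds, and the metrics are distinguished by a theorem on c-projective mobility \cite{CMR}.

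\bigskip
We prove the two main theorems of \cite{AC} without any of these steps. Throughout, $\ell$ and $d_j\ge0$ are integers.

\begin{thm}[Cao type GKRS, {\cite[Theorem 1.2]{AC}}]\label{thm:Cao}
Let $n=\ell+\sum_{j=1}^{\ell}d_j\ge2$ with $\ell\ge1$. Then $\C^n$ carries an $(\ell-1)$-parameter family of complete irreducible steady GKRS's, no two of which are homothetic. Each has a hamiltonian $2$-form of order $\ell$, and its group of holomorphic isometries is $\prod_{j=1}^{\ell}\U(d_j+1)$.
\end{thm}

Our formulae also make the curvature easy to compute.

\begin{prop}\label{p:positive}
The solitons of Theorem~\ref{thm:Cao} have positive curvature operator on real $(1,1)$-forms, and hence positive sectional curvature.
\end{prop}

For $n=2$, the positivity of the sectional curvature is \cite[Corollary 1.3]{AC}. For $n\ge3$, the question is mentioned as unsettled by Chan--Conlon--Lai \cite{CCL}, who obtained other positively curved steady GKRS's by a limiting argument.

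\begin{thm}[Taub-NUT type GKRS, {\cite[Theorem 1.4]{AC}}]\label{thm:TN}
Let $n=\ell+\sum_{j=1}^{\ell-1}d_j$ with $\ell\ge2$. Then $\C^n$ carries an $(\ell-1)$-parameter family of complete irreducible steady GKRS's, no two of which are homothetic, containing an $(\ell-2)$-parameter family of Ricci-flat metrics. Each has a hamiltonian $2$-form of order $\ell$, and its group of holomorphic isometries has identity component $\U(1)\times\prod_{j=1}^{\ell-1}\U(d_j+1)$. This group is connected, except for the Taub-NUT metric on $\C^2$.
\end{thm}

The coordinates used in \cite{AC} are the eigenvalues of the hamiltonian $2$-form. They degenerate along the coordinate hyperplanes, and their number depends on the partition. We work instead with the form itself, which is a matrix $E=D+x\lambda^T$ depending \emph{affinely} on the momenta $x$. In the Cao type case, the holomorphic coordinates are given by traces of functions of $E$, and the metric by a single function $G(E)$. In the Taub-NUT type case only the largest eigenvalue is needed, and it is smooth. Thus everything is globally defined from the outset, and the partition only records which diagonal entries of $D$ coincide.

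The metrics themselves are those of \cite{AC}, and our formulae were found by differentiating the symplectic potentials of \cite{ACG,AC}; see Remark~\ref{r:compare}. Momentum coordinates for toric metrics are due to Guillemin \cite{Gui} and Abreu \cite{Abreu}. The link between rank one perturbations and elliptic coordinates is classical, see Moser \cite{Moser}. The flat metric which we perturb in Section~\ref{s:TN} was put in diagonal form by Min \cite[\S3]{Min}. Apart from textbook geometry, the proofs use only Hamilton's identity and the Hermite--Genocchi formula, both recalled below.

\smallskip
Section~\ref{s:toric} reduces the theorems to a few properties of a map defined on the positive orthant. Section~\ref{s:examples} exhibits the two maps and checks these properties. Proposition~\ref{p:positive}, which is not needed for the theorems, is proved in the Appendix.

\section{Toric K\"ahler metrics from a map to $\C^n$}\label{s:toric}
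Let $n\ge2$. We endow $M=\R^{2n}$ with the complex linear coordinates $w_i=\sqrt{x_i}\,e^{\ii\theta_i}$, the standard actions of $\T^n\subset\U(n)$, and the standard symplectic form $\omega=\frac12\sum_i dx_i\wedge d\theta_i$. Thus $x$ ranges over $\Pol=[0,\infty)^n$, and we denote by $M^0$ the dense subset where $x\in\mathring\Pol$. Vectors are columns, and $(e_i)$ is the standard basis.

\subsection{The complex structure and the soliton equation}
Fix $a\ge0$, a vector $\lambda\in\R^n$ with non-zero entries, and smooth real functions $\psi_1,\dots,\psi_n$ on $\Pol$. Put
\[
\sigma=\langle\lambda,x\rangle,\qquad z_i=e^{\psi_i/2}w_i,\qquad y_i=\log|z_i|^2=\log x_i+\psi_i,\qquad V_{ij}=\frac{\partial y_i}{\partial x_j}.
\]

\begin{prop}\label{p:criterion}
Suppose that, on $\mathring\Pol$,
\begin{enumerate}
\item[(a)] $V$ is symmetric and positive definite, with inverse $H$;
\item[(b)] $\sum_iy_i+\log\det V=a\sigma+{\rm const}$;
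\item[(c)] $\max_iy_i\to+\infty$ as $|x|\to\infty$;
\item[(d)] $H(d\tau,d\tau)\le C\tau$ for a constant $C$ and a smooth proper function $\tau:\Pol\to[1,\infty)$.
\end{enumerate}
Then $z:M\to\C^n$ is a diffeomorphism. If $J$ is the pull-back of the standard complex structure, then $(M,J,\omega)$ is a complete steady GKRS with $f=a\sigma$.
\end{prop}

\begin{proof}
On $M^0$ the Jacobian of $z$ is $e^{\sum y_i}\det V$. By (b) and continuity, it is a positive constant times $e^{a\sigma}$ on all of $M$. By (c) and continuity, $z$ is proper. Hence $z$ is a covering of $\C^n$, and so a diffeomorphism.

In the local holomorphic coordinates $\zeta_i=\log z_i=\frac12y_i+\ii\theta_i$ on $M^0$, condition (a) gives
\begin{equation}\label{metric}
\omega=\frac{\ii}{2}\sum_{i,j}H_{ij}\,d\zeta_i\wedge d\bar\zeta_j,\qquad
g=\sum_{i,j}\Big(\frac14V_{ij}\,dx_idx_j+H_{ij}\,d\theta_id\theta_j\Big).
\end{equation}
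By continuity $\omega$ is a semi-positive $(1,1)$-form on $M$. Being symplectic, it is K\"ahler. Its volume form is a constant times $e^{-a\sigma}$ times the euclidean volume form in $z$, which gives \eqref{GKRS}. The hamiltonian vector field $2a\sum\lambda_i\partial_{\theta_i}$ of $f$ is holomorphic because $z$ is $\T^n$-equivariant. Finally, $\sqrt\tau$ is a proper function with bounded gradient by (d), so $g$ is complete.
\end{proof}

We assume (a)--(d) in the rest of this section. Note that on functions of $x$, both $\partial/\partial\zeta_k$ and $\partial/\partial\bar\zeta_k$ act as $\partial/\partial y_k=\sum_mH_{mk}\,\partial/\partial x_m$.

\subsection{The hamiltonian $2$-form}
Following \cite{ACG}, a real $(1,1)$-form $\phi$ is \emph{hamiltonian} if, for every vector $Y$,
\begin{equation}\label{ham}
\nabla_Y\phi=\tfrac12\big(d\tr_\omega\phi\wedge(JY)^\flat-d^c\tr_\omega\phi\wedge Y^\flat\big).
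\end{equation}
Its \emph{order} is the dimension of the span, modulo constants, of the coefficients of its characteristic polynomial relative to $\omega$. Given $\alpha\in\R^n$, we put
\[
D=\diag(\alpha_i),\qquad E=D+x\lambda^T,\qquad P(t)=\prod_{i=1}^n(t-\alpha_i).
\]
Then
\begin{equation}\label{char}
\det(t-E)=P(t)\Big(1-\sum_b\frac{\sigma_b}{t-b}\Big),\qquad \sigma_b:=\sum_{i:\,\alpha_i=b}\lambda_ix_i,
\end{equation}
where $b$ runs over the distinct entries of $\alpha$.

\begin{lemma}\label{l:ham}
Suppose that $\alpha$ has $\ell$ distinct entries and that $EH$ (equivalently, $VE$) is symmetric. Then $M$ has a hamiltonian $2$-form of order $\ell$.
\end{lemma}

\begin{proof}
The endomorphism of $T^{1,0}M$ given by
\[
\sum_{i,j}E_{ij}\,d\zeta_i\otimes\partial_{\zeta_j}
=\sum_i\alpha_i\,dz_i\otimes\partial_{z_i}+\Big(\sum_ie^{-\psi_i}\bar z_i\,dz_i\Big)\otimes\Big(\sum_j\lambda_jz_j\partial_{z_j}\Big)
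\]
is smooth on $M$. By hypothesis, the associated form $\phi=\frac{\ii}{2}\sum(EH)_{ij}\,d\zeta_i\wedge d\bar\zeta_j$ is real. It therefore suffices to check \eqref{ham} for $Y=\partial/\partial\bar\zeta_k$, in which case the right side is $\bar\partial\tr E\wedge\iota_Y\omega$. Raise an index, and recall that $\nabla^{0,1}=\bar\partial$ on holomorphic tensor bundles. The equation takes the form familiar from c-projective geometry (cf.~\cite{CMR}):
\[
\frac{\partial E_{ij}}{\partial y_k}=H_{ik}\sum_lV_{jl}\frac{\partial\tr E}{\partial y_l}.
\]
Since $\tr E=\sigma+{\rm const}$, both sides equal $H_{ik}\lambda_j$.

The $\ell$ polynomials $P(t)/(t-b)$ are linearly independent. Hence, modulo constants, the coefficients of \eqref{char} have the same span as the $\ell$ independent functions $\sigma_b$.
\end{proof}

\subsection{The curvature at the origin}
For $\omega=\frac{\ii}{2}\sum h_{i\bar j}\,dz_i\wedge d\bar z_j$, we write $R_{i\bar jk\bar l}=-\sum_mh_{m\bar j}\,\partial_{\bar l}\Gamma^m_{ik}$. Let $K_{ij}=\frac{\partial\psi_i}{\partial x_j}(0)$, which is symmetric by (a), and let $\U_\lambda\subset\U(n)$ be the centralizer of $\diag(\lambda_i)$.

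\begin{lemma}\label{l:origin}
At the origin, in the frame $(\partial/\partial w_i)$,
\begin{equation}\label{R0}
R_{i\bar jk\bar l}=K_{ik}(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
\end{equation}
If $K_{ik}\neq0$ for all $i\ne k$, then the holonomy group contains ${\rm SU}(n)$, so $g$ is irreducible.
\end{lemma}

\begin{proof}
After rescaling the $z_i$ we may assume $\psi_i(0)=0$, so that $e^{-\psi_i}=1-\sum_kK_{ik}|z_k|^2+O(|z|^4)$. Then
\[
\omega=\frac12\,d\sum_ie^{-\psi_i}\,{\rm Im}(\bar z_idz_i)
=\frac{\ii}{2}\partial\bar\partial\Big(|z|^2-\frac12\sum_{i,k}K_{ik}|z_i|^2|z_k|^2\Big)+O(|z|^4),
\]
which gives \eqref{R0}. For $k\ne l$, the curvature endomorphism $(R_{i\bar jk\bar l})_{i,j}$ is $K_{kl}$ times an elementary matrix. So the complexified holonomy algebra contains all off-diagonal elementary matrices, and these generate $\mathfrak{sl}(n,\C)$.
\end{proof}

\begin{lemma}\label{l:isom}
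Suppose $a>0$. Then the homothety class of $g$ determines $\lambda$ up to order and a positive factor. If moreover $z$ is $\U_\lambda$-equivariant, then the group of holomorphic isometries is $\U_\lambda$.
\end{lemma}

\begin{proof}
Hamilton's identity \cite[\S20]{Ham} states that $Scal_g+|\nabla f|^2$ is constant on a steady gradient soliton. As $f=a\sum\lambda_i|w_i|^2$, the origin is the only point where $Scal_g$ is maximal. There $Ric_g=\nabla^2f$ acts as $\diag(2a\lambda_i)$, which proves the first claim. It also shows that a holomorphic isometry fixes $0$ and has its differential, which determines it, in $\U_\lambda$. Conversely, $\U_\lambda$ preserves $\omega$, and it preserves $J$ when $z$ is equivariant.
\end{proof}

\section{The two families of steady GKRS on $\C^n$}\label{s:examples}

\subsection{The Cao type solitons: Proof of Theorem~\ref{thm:Cao}}\label{s:Cao}
Let $\Delta_m$ be the simplex $\{\mu\in[0,1]^{m+1}:\sum_j\mu_j=1\}$ with the measure $d\mu=d\mu_1\cdots d\mu_m$. The Hermite--Genocchi and Cauchy formulae for the divided differences of $e^{-s}$ (see \cite[\S9]{deBoor}) give
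\begin{equation}\label{HG}
I(t_0,\dots,t_m):=\int_{\Delta_m}e^{-\sum_j\mu_jt_j}\,d\mu=\frac{(-1)^m}{2\pi\ii}\oint\frac{e^{-s}\,ds}{\prod_j(s-t_j)}.
\end{equation}
The $t_j$ need not be distinct, and all contours are large circles. Fix any $\alpha\in\R^n$ and set
\[
G(t)=I(t,\alpha_1,\dots,\alpha_n),\qquad\lambda_i=G(\alpha_i),\qquad a=1.
\]
The function $G$ is entire, and by the first expression in \eqref{HG} we have $G>0$ and $G'<0$ on $\R$. We can therefore define real-analytic functions $k_i$ on $\R$, with $k_i'>0$, by
\begin{equation}\label{k}
(t-\alpha_i)\,k_i'(t)=\frac{\lambda_i}{G(t)}-1,\qquad k_i(0)=0.
\end{equation}
The contour integral of $\frac{d}{ds}\big(\frac{e^{-s}}{(s-t)P(s)}\big)$ vanishes. By \eqref{HG} and partial fractions, this says that $G(t)+G'(t)+\sum_i\frac{G(t)-\lambda_i}{t-\alpha_i}=0$, that is,
\begin{equation}\label{sumk}
\sum_ik_i(t)=t+\log G(t)+{\rm const}.
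\end{equation}
For $x\in\mathring\Pol$ we have
\[
E=SAS^{-1},\qquad S=\diag\big(\sqrt{x_i/\lambda_i}\big),\qquad A=D+vv^T,\qquad v=S\lambda.
\]
The matrix $A$ is symmetric and $A\ge D$. By continuity, the spectrum of $E$ lies in $[\min_i\alpha_i,\infty)$ for all $x\in\Pol$. The holomorphic functional calculus thus defines smooth real functions on $\Pol$ by
\begin{equation}\label{psi-Cao}
\psi_i=\tr k_i(E).
\end{equation}

\begin{lemma}\label{l:Cao}
The functions \eqref{psi-Cao} satisfy {\rm(a)--(d)}, with
\begin{equation}\label{H}
H=G(E)S^2=S\,G(A)\,S.
\end{equation}
Moreover $EH$ is symmetric, all $K_{ij}$ are positive, and $z$ is $\U_\lambda$-equivariant.
\end{lemma}

\begin{proof}
Since $\partial E/\partial x_j=e_j\lambda^T$, we have $\partial\psi_i/\partial x_j=\lambda^Tk_i'(E)e_j$. In particular $K_{ij}=\lambda_jk_i'(\alpha_j)>0$. The main observation is that $x_i\lambda^T$ is the $i$-th row of $E-\alpha_i$. Hence, by \eqref{k},
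\[
x_iV_{ij}=\delta_{ij}+e_i^T(E-\alpha_i)k_i'(E)e_j=\lambda_i\big(G(E)^{-1}\big)_{ij}.
\]
This is \eqref{H}. It gives (a), and the symmetry of $EH=SAG(A)S$. By \eqref{sumk},
\[
\sum_iy_i=\sum_i\log x_i+\tr E+\log\det G(E)+{\rm const}=\sigma+\log\det H+{\rm const},
\]
which is (b). As $k_i$ is increasing, $\psi_i$ is bounded below, whence (c). As $G$ is decreasing, $H(d\sigma,d\sigma)=v^TG(A)v\le C|v|^2=C\sigma$, so (d) holds with $\tau=1+\sigma$.

Finally, $\lambda_i=\lambda_j$ if and only if $\alpha_i=\alpha_j$, and in that case $\psi_i=\psi_j$. By \eqref{char}, the eigenvalues of $E$, and so the $\psi_i$, are $\U_\lambda$-invariant. Thus $z$ is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cao}]
Given $0=b_1<\dots<b_\ell$, let $\alpha$ list these numbers in increasing order, with $b_j$ repeated $d_j+1$ times. Then $\U_\lambda=\prod_j\U(d_j+1)$. By Lemma~\ref{l:Cao} and Section~\ref{s:toric}, it only remains to show that the homothety class of $g$ determines $\alpha$.

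Since $\lambda_1\ge\dots\ge\lambda_n>0$, it determines $\lambda/\sum_i\lambda_i$ by Lemma~\ref{l:isom}. Let $Z(\alpha)=I(\alpha_1,\dots,\alpha_n)$. The two expressions in \eqref{HG} give $\sum_i\partial_iZ=-Z$ and $\partial_iZ=-\lambda_i$, so
\[
\lambda\Big/\sum_i\lambda_i=-\nabla\log Z(\alpha).
\]
The second derivative of $\log Z$ in a direction $u$ is the variance of $\langle\mu,u\rangle$ for the probability measure $Z^{-1}e^{-\langle\mu,\alpha\rangle}d\mu$ on $\Delta_{n-1}$. It is positive unless $u_1=\dots=u_n$. Hence $\nabla\log Z$ is injective on $\{\alpha_1=0\}$.
\end{proof}

\subsection{The Taub-NUT type solitons: Proof of Theorem~\ref{thm:TN}}\label{s:TN}
Fix $\beta_1,\dots,\beta_{n-1}>0$ with $a:=1-\sum_i\beta_i\ge0$, and set
\begin{gather*}
\lambda=(-\beta_1,\dots,-\beta_{n-1},1),\qquad\alpha=(-\beta_1^{-1},\dots,-\beta_{n-1}^{-1},0),\\
c_i(t)=\frac{\lambda_it}{t-\alpha_i},\qquad Q(t)=e^{at}\prod_{i<n}(1+\beta_it).
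\end{gather*}
Then $Q>1$ for $t>0$, $Q(0)=Q'(0)=1$, and
\begin{equation}\label{c}
c_i=\lambda_i+\frac{\beta_i}{1+\beta_it}\quad(i<n),\qquad c_n=1,\qquad\sum_{i=1}^nc_i=\frac{Q'}{Q}.
\end{equation}
For $x\in\Pol$, the function $\langle c(t),x\rangle-t$ on $[0,\infty)$ starts at $x_n$ and has derivative at most $-1$. So it has a unique zero $\xi=\xi(x)\ge0$. This zero is smooth in $x$, with
\[
N\,d\xi=\langle c(\xi),dx\rangle,\qquad N:=1+\sum_{i<n}\frac{\beta_i^2x_i}{(1+\beta_i\xi)^2}.
\]
On $\mathring\Pol$ we define
\begin{equation}\label{y-TN}
y_i=\log x_i+\lambda_i\sigma+\int_1^\xi\frac{c_i\,dt}{Q-1}\quad(i<n),\qquad y_n=\sigma+\int_1^\xi\frac{dt}{Q-1}.
\end{equation}
The functions $\frac{c_i}{Q-1}$ $(i<n)$ and $\frac1{Q-1}-\frac1t$ are smooth at $t=0$, and $x_n/\xi=1+\sum_{i<n}\frac{\beta_i^2x_i}{1+\beta_i\xi}$. Hence every $\psi_i=y_i-\log x_i$ is smooth on $\Pol$.

\begin{lemma}\label{l:TN}
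The functions \eqref{y-TN} satisfy {\rm(a)--(d)}. Moreover $VE$ is symmetric, $z$ is $\U_\lambda$-equivariant, and
\begin{equation}\label{K-TN}
K_{ij}=\beta_i\beta_j,\qquad K_{in}=-\beta_i(1+\beta_i)\qquad(i,j<n).
\end{equation}
\end{lemma}

\begin{proof}
Outside integrals, we evaluate $c$ and $Q$ at $\xi$. Differentiating \eqref{y-TN} gives
\[
V=V_0+\frac{cc^T}{N(Q-1)},\qquad V_0:=\diag(x_1^{-1},\dots,x_{n-1}^{-1},0)+\lambda\lambda^T.
\]
In the unimodular linear coordinates $(x_1,\dots,x_{n-1},\sigma)$, the quadratic form $V_0=\sum_{i<n}dx_i^2/x_i+d\sigma^2$ is diagonal. This gives (a) and, since $H\le V_0^{-1}$, also (d) with $\tau=1+\sum_{i<n}x_i+\sigma^2$. In the same coordinates \eqref{c} shows that $c^TV_0^{-1}c=N$. Therefore
\[
\det V=\frac{Q}{Q-1}\prod_{i<n}x_i^{-1},\qquad\text{while}\qquad
\sum_iy_i=\sum_{i<n}\log x_i+a\sigma+\log\frac{Q-1}{Q}+{\rm const}
\]
by the last identity in \eqref{c}. This is (b).

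Since $\langle c(t),x\rangle-t$ has the sign of $\xi-t$,
\[
\langle x,y\rangle-\sum_{i<n}x_i\log x_i-\sigma^2=\int_1^\xi\frac{\langle c(t),x\rangle}{Q-1}\,dt\ge\int_1^\xi\frac{t\,dt}{Q-1}\ge-\int_0^1\frac{t\,dt}{Q-1},
\]
and the last integral is finite. Thus $\langle x,y\rangle$ grows faster than $|x|$, and (c) follows from $\max_iy_i\ge\langle x,y\rangle/\sum_ix_i$.

The relations $(\xi-\alpha_j)c_j=\lambda_j\xi$ and $\langle c,x\rangle=\xi$ give $c^TE=\xi c^T$, so $cc^TE$ is symmetric. With $\epsilon=D\lambda=(1,\dots,1,0)$, the matrix $V_0E$ is a diagonal matrix plus $\epsilon\lambda^T+\lambda\epsilon^T+\sigma\lambda\lambda^T$. Hence $VE$ is symmetric.

The functions $\xi,\sigma,x_n$ are $\U_\lambda$-invariant, and $\psi_i=\psi_j$ when $\lambda_i=\lambda_j$, so $z$ is equivariant. At $x=0$ we have $d\xi=dx_n$, so $d\psi_i=-\beta_i\,d\sigma-\beta_i^2dx_n$ for $i<n$. This is \eqref{K-TN}.
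\end{proof}

In the Ricci-flat case we need a substitute for Lemma~\ref{l:isom}. We borrow the transvection argument from the theory of symmetric spaces.

\begin{lemma}\label{l:CY}
Suppose $a=0$. Then the homothety class of $g$ determines $\beta$ up to order. The group of holomorphic isometries is $\U_\lambda$ if $n\ge3$, and contains $\U_\lambda$ with index at most two if $n=2$.
\end{lemma}

\begin{proof}
As $g$ is Ricci-flat, \eqref{R0} gives $2K_{nn}=-\sum_{i<n}K_{in}>0$. So all $K_{ii}$ are positive.

We claim that every Killing field vanishes at $0$. Otherwise their values at $0$ form a non-zero $\T^n$-invariant subspace, so there is a Killing field $Y$ with $Y(0)=e_i$ for some $i$. Taking its anti-invariant part under the isometry $w\mapsto-w$, we may assume $(\nabla Y)(0)=0$. Then $\nabla Y=0$ along the orbit $\gamma$ of $0$, so the flow of $Y$ acts along $\gamma$ by parallel transport. Thus $\gamma$ is a geodesic, and the sectional curvature of $\dot\gamma\wedge J\dot\gamma$ is constant. It is positive because $K_{ii}>0$. The axis $\C e_i$ is the fixed set of a subtorus, hence complete and totally geodesic, and it is swept out by the rotations of $\gamma$. It is therefore a complete non-compact surface of constant positive curvature, contradicting the Bonnet--Myers theorem.

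So $0$ is the only common zero of the Killing fields, and any homothety between two of our Ricci-flat metrics fixes it. By \eqref{R0}, the curvature at $0$ acts on $S^2\C^n$ by $e_ie_k\mapsto2K_{ik}\,e_ie_k$. Its negative eigenvalues are
\begin{equation}\label{neg}
-2\beta_i(1+\beta_i),\quad\text{with eigenvectors }e_ie_n,\qquad i<n.
\end{equation}
If $n=2$, then $\beta_1=1$, and the differential of a holomorphic isometry preserves or interchanges the two axes, as required.

Let $n\ge3$. The only common factor of the quadrics \eqref{neg} is $e_n$. So the differential of a holomorphic isometry preserves $\C e_n$ and commutes with $\diag(\beta_i(1+\beta_i))$ on $e_n^\perp$. That is, it lies in $\U_\lambda$. Next, by Lemma~\ref{l:origin} the only parallel complex structures are $\pm J$, and by \eqref{metric} the conjugation $w\mapsto\bar w$ is an isometry. A homothety between the metrics of $\beta$ and $\beta'$ may thus be taken holomorphic. After reordering, \eqref{neg} then gives $\beta_i'(1+\beta_i')=r\beta_i(1+\beta_i)$ for all $i$ and some $r>0$. All the differences $\beta'_i-\beta_i$ have the sign of $r-1$, and their sum is zero. Hence $\beta'=\beta$.
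\end{proof}

\begin{ex}\label{e:TN}
Let $n=2$ and $a=0$, and put $\eta=x_1/(1+\xi)$. Then
\[
x_1=\eta(1+\xi),\qquad x_2=\xi(1+\eta),\qquad|z_1|^2=2\eta e^{\eta-\xi},\qquad|z_2|^2=\xi e^{\xi-\eta}.
\]
This is LeBrun's description \cite{LeBrun} of the Taub-NUT metric. The interchange of $w_1$ and $w_2$ is a holomorphic isometry, so the exception in Theorem~\ref{thm:TN} does occur.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:TN}]
Given $0<b_1<\dots<b_{\ell-1}$ with $\sum_j(d_j+1)b_j\le1$, let $\beta$ list these numbers, with $b_j$ repeated $d_j+1$ times. Then $\U_\lambda=\prod_j\U(d_j+1)\times\U(1)$. By Lemma~\ref{l:TN} and Section~\ref{s:toric}, we obtain a complete irreducible steady GKRS on $\C^n$ with a hamiltonian $2$-form of order $\ell$. It is Ricci-flat exactly when $a=0$, that is, on the $(\ell-2)$-dimensional set $\sum_j(d_j+1)b_j=1$. The statements on homotheties and isometries follow from Lemma~\ref{l:CY} when $a=0$. When $a>0$ they follow from Lemma~\ref{l:isom}, since the only positive entry of $\lambda$ is $1$.
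\end{proof}

\begin{rem}\label{r:compare}
The following dictionary is not used in the proofs. The variables $\xi_j$ of \cite{AC} are the non-constant roots of \eqref{char}, and the constant $2a$ there is our $a$. In the Cao type case, the profile function is $F=4PG$. In the Taub-NUT type case, $F_j=4P(t)/t$ for $j<\ell$ and $F_\ell=(1-Q^{-1})F_1$. With these choices, the symplectic potential in the proof of \cite[Lemma 5.1]{AC} has derivative $\frac12y_i+{\rm const}$ with respect to the momentum $\frac12x_i$, so the metrics agree.
\end{rem}

\appendix
\section{Curvature of the Cao type solitons}
We keep the notation of Section~\ref{s:Cao}, and let $\xi=(\xi_1,\dots,\xi_n)$ now denote the eigenvalues of $A$.

\begin{lemma}\label{l:curv}
At each point of $M^0$ there is a unitary frame in which
\[
R_{i\bar jk\bar l}=\kappa_{ik}(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}),\qquad(1+\delta_{ik})\,\kappa_{ik}=\int_{\Delta_{n-1}}\mu_i\mu_k\,e^{-\langle\mu,\xi\rangle}d\mu.
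\]
\end{lemma}

\begin{proof}
Write $\partial_m=\partial/\partial x_m$. As $H_{ik}=\partial x_i/\partial y_k$, in the coordinates $\zeta$ we have $\Gamma^m_{ik}=\partial_mH_{ik}$. This gives the known formula (cf.~\cite{Don})
\[
R_{i\bar jk\bar l}=-\sum_{m,q}H_{mj}H_{ql}\,\partial_m\partial_qH_{ik}.
\]
Put $W=(t-E)^{-1}$ and $B=WS^2=S(t-A)^{-1}S$. By \eqref{H}, $H=\frac1{2\pi\ii}\oint G(t)B\,dt$. Since $(t-E)B=S^2$ is linear in $x$,
\[
(t-E)\,\partial_m\partial_qB=e_m\lambda^T\partial_qB+e_q\lambda^T\partial_mB.
\]
As $B$ is symmetric, $\lambda^TB=(Wx)^T$. Also $\partial_q(Wx)=(1+\lambda^TWx)We_q$, and $1+\lambda^TWx=P(t)/\det(t-E)$. Hence
\[
\partial_m\partial_qB_{ik}=\frac{P(t)}{\det(t-E)}\,(W_{im}W_{kq}+W_{iq}W_{km}),
\]
and so
\[
R_{i\bar jk\bar l}=\frac{-1}{2\pi\ii}\oint\frac{P(t)G(t)}{\det(t-E)}\big((WH)_{ij}(WH)_{kl}+(WH)_{il}(WH)_{kj}\big)\,dt.
\]
By \eqref{HG},
\[
P(t)G(t)-(-1)^ne^{-t}=\frac{(-1)^n}{2\pi\ii}\oint\frac{e^{-s}}{P(s)}\,\frac{P(t)-P(s)}{s-t}\,ds
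\]
is a polynomial in $t$ of degree less than $n$. Its contribution to the integrand of $R$ is $O(t^{-3})$, so we may replace $PG$ by $(-1)^ne^{-t}$. A real change of frame turns the forms $H=SG(A)S$ and $WH=S(t-A)^{-1}G(A)S$ into the identity and $\diag\big((t-\xi_i)^{-1}\big)$. In this frame $R$ has the stated form, with $\kappa_{ik}=I(\xi,\xi_i,\xi_k)$. It remains to differentiate both expressions \eqref{HG} for $I(\xi)$ with respect to $\xi_i$ and $\xi_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:positive}]
In the frame of Lemma~\ref{l:curv}, a real $(1,1)$-form corresponds to a hermitian matrix $\eta$, and
\[
\sum R_{i\bar jk\bar l}\,\eta_{ij}\eta_{kl}=\int_{\Delta_{n-1}}\Big[\Big(\sum_i\mu_i\eta_{ii}\Big)^2+\sum_{i\ne k}\mu_i\mu_k|\eta_{ik}|^2\Big]e^{-\langle\mu,\xi\rangle}d\mu.
\]
This is at least $\varepsilon_ne^{-\max_i\xi_i}|\eta|^2$ for a constant $\varepsilon_n>0$, and the bound extends from $M^0$ to $M$ by continuity. For orthonormal vectors $u,u'$, the sectional curvature of $u\wedge u'$ is the value of the curvature quadratic form on its $(1,1)$-part $\frac12(u\wedge u'+Ju\wedge Ju')$. This part is non-zero, as its inner product with $u\wedge u'$ is $\frac12(1+g(Ju,u')^2)$.
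\end{proof}

\end{document}
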